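\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amstext}
\usepackage{cite}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\bref}[1]{(\ref{#1})}
\newcommand{\real}{\mathrm{Re}\,}

\begin{document}

\title[Exact correlations of the asymmetric random average process]
{Exact correlations and the limits of the matrix product ansatz for the
asymmetric random average process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady state of the asymmetric random average process is known to
factorize for beta fraction densities. We treat all other non-degenerate
fraction laws, under parallel and continuous time dynamics. The first
correlation function that does not factorize, of order $n\geqslant3$, is
obtained exactly as a Bethe ansatz integral. We prove that it decays with
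exponent $2n-3$ and determine its amplitude. For uniform fractions in continuous
time the third mass moment is found in closed form, which disproves a conjecture
of Krug and Garc\'{\i}a. Then we show that a matrix product steady state on a
ring of $L$ sites needs matrices of dimension at least of order $\sqrt L$. Thus
the beta densities are the only ones solved by matrices of a fixed finite size.
\end{abstract}

\section{Introduction}

Most nonequilibrium steady states that are known exactly are product measures or
matrix product states \cite{dehp,blythe}. For a given family of models it is
usually possible to decide which members factorize. It is harder to describe the
correlations of the remaining members, or to decide whether a matrix product
ansatz (MPA) could solve them.

We answer these two questions for the asymmetric random average process (ARAP)
\cite{kg,rm}, in which each site of a chain passes a random fraction of its mass
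to its right neighbour. The model belongs to the random average processes of
Ferrari and Fontes \cite{ff}. For symmetric fraction densities it is the q-model
of granular media \cite{copper}.

Its factorized steady states are well understood. Symmetric examples were found
in \cite{copper,svl}. Zielen and Schadschneider \cite{zs1,zs2} proved that,
apart from degenerate cases, the parallel ARAP has a product measure precisely
for beta densities. A factorization criterion for general mass transport models
followed in \cite{emz}. In \cite{zs2} a matrix algebra was also derived. It was
left open whether higher dimensional representations solve correlated ARAPs, and
the MPA was proposed as a tool for the free ARAP (uniform fractions) in
continuous time.

Less is known about the correlated case. The two-point function always
factorizes, although the measure in general does not \cite{kg,rm}. A calculation
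of the three-point function was announced in \cite{rm}, but we know of no
published account. From simulations, Krug and Garc\'{\i}a \cite{kg} conjectured
that the single-site law of the free ARAP in continuous time is exactly a gamma
law. Rajesh and Majumdar \cite{rm} suggested that the mean field single-site law
is exact for partially parallel updates as well. The work closest to ours is
that of Snoeijer and van Leeuwen \cite{svl}. They read the moment equations of
the q-model as a diffusion problem with a source at the origin. For fourth
moments they solved a simplified version, in which the other contact
interactions are dropped, and found a decay with the fifth power of the
distance. They argued perturbatively that this exponent survives in the true
model, gave a power counting rule for other cases, and left the amplitude open.
Algebraic decay is expected quite generally for conservative dynamics
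\cite{glms}; see \cite{dcn} for a recent perturbative treatment.

Our approach is to keep the picture of a point source, but to place the source
in a beta ARAP. That background contains all the other contact interactions, and
it is solvable by the Bethe ansatz \cite{pov,bc,tld}. No approximation is then
needed.

The paper is organized as follows. Section \ref{ch_def} defines the process and
assigns to each fraction law an order $n$, the index of the first moment that
departs from the beta values.

In section \ref{ch_corr} we calculate the stationary $n$-point function and its
long-distance behaviour. This proves the exponent predicted in \cite{svl} for
the triangular packing, supplies the amplitude, and disproves the conjectures of
\cite{kg,rm}.

In section \ref{ch_mpa} we extend the classification of \cite{zs2} from product
measures to matrix products of any finite dimension. The construction of the
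steady state and two longer calculations are given in the appendices.

\section{Definition of the process} \label{ch_def}

The masses $m_i\geqslant0$ live on $\Z$ or, in section \ref{ch_mpa}, on a ring
of $L$ sites. In an elementary move a fraction $r_i$ is drawn from a probability
law $\phi$ on $[0,1]$, and the mass $r_im_i$ is sent from $i$ to $i+1$. Under
\emph{parallel dynamics} all sites move at once with independent fractions,
\begin{equation} \label{update}
m_i\to(1-r_i)m_i+r_{i-1}m_{i-1}\;.
\end{equation}
In \emph{continuous time} each site moves independently at rate one. The law
$\phi$ need not have a density. We exclude throughout the laws concentrated on
$\{0,1\}$ and, for parallel dynamics, the point masses. We write
$\mu_k=\int\phi(\rmd r)\,r^k$ and $(a)_k=a(a+1)\cdots(a+k-1)$.

For parallel dynamics and the beta density
$\phi_{a,b}\propto r^{a-1}(1-r)^{b-1}$, the steady state is a product of gamma
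laws of shape $\lambda=a+b$ \cite{zs2}. At unit density their moments are
\begin{equation}
w_k=(\lambda)_k/\lambda^k\;.
\end{equation}

We compare a general $\phi$ with a reference measure $\phi^0$ that has the same
$\mu_1$ and $\mu_2$. For parallel dynamics we set
\begin{equation} \label{ref_par}
\fl \lambda=\frac{\mu_1-\mu_2}{\mu_2-\mu_1^2}\;,\qquad
\phi^0=\phi_{\mu_1\lambda,(1-\mu_1)\lambda}\;,\qquad
\mu_k^0=\frac{(\mu_1\lambda)_k}{(\lambda)_k}\;,
\end{equation}
and in continuous time
\begin{equation} \label{ref_ct}
\fl \lambda=\frac{\mu_1-\mu_2}{\mu_2}\;,\qquad
\phi^0(r)=\mu_1\lambda\,\frac{(1-r)^{\lambda-1}}{r}\;,\qquad
\mu_k^0=\mu_1\lambda\,\frac{(k-1)!}{(\lambda)_k}\;.
\end{equation}
Here $\mu_k^0$, $k\geqslant1$, are the moments of $\phi^0$, and
$0<\lambda<\infty$. The \emph{order} $n$ and the \emph{deviation} $\delta$ of
$\phi$ are
\begin{equation} \label{order}
n=\min\{k\geqslant1:\mu_k\neq\mu_k^0\}\geqslant3\;,\qquad
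\delta=\mu_n-\mu_n^0\;.
\end{equation}
A finite measure on $[0,1]$ is determined by its moments. So for parallel
dynamics $n$ is finite unless $\phi$ is a beta density. Every order occurs, as
one sees by adding a small multiple of a shifted Legendre polynomial to
$\phi=1$. In continuous time $n$ is always finite, since $r\phi=r\phi^0$ would
give $\phi$ infinite mass. Unless stated otherwise we assume $n<\infty$.

For $x\in\Z^k$ let $M(x)=\avg{m_{x_1}\cdots m_{x_k}}$. We regard $x$ as the
positions of $k$ walkers, of which $N_s=N_s(x)$ are at site $s$. Inserting
\bref{update} shows that one step maps the row vector $M$ to $MT$, where
\begin{equation} \label{kernel}
T(x,x+\sigma)=\prod_s\int\phi(\rmd r)\,r^{J_s}(1-r)^{N_s-J_s}\;,\qquad
\sigma\in\{0,1\}^k\;,
\end{equation}
and $J_s$ counts the walkers that leave $s$. In continuous time
$\dot M=M\mathcal L$. Under the generator $\mathcal L$, any given group of
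$J\geqslant1$ out of the $N$ walkers on a site jumps at rate
$\int\phi(\rmd r)\,r^J(1-r)^{N-J}$. In this case we put $T=1+h\mathcal L$ with
$h=1/n$, which is a stochastic matrix for $k\leqslant n$. For parallel dynamics
we put $h=1$. In both cases finite stationary moments obey
\begin{equation} \label{stat}
M=MT\;.
\end{equation}

On $\Z$ there is exactly one steady state of density $\rho$ that is invariant
and ergodic under translations. It depends on $\rho$ by a scale factor only, so
we take $\rho=1$. It satisfies $\avg{m^n}<\infty$, and for $k\leqslant n$
\begin{equation} \label{cluster}
M(x)\to1\qquad\text{as}\qquad\min_{i\neq j}|x_i-x_j|\to\infty\;.
\end{equation}
These facts are proved in \ref{app_state}.

\section{Correlated steady states} \label{ch_corr}

In this section we solve \bref{stat} on $\Z$ for all $k\leqslant n$. Let
$w(x)=\prod_sw_{N_s(x)}$ be the moments of the gamma product measure. By
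symmetry it is enough to consider $\W=\{x:x_1\leqslant\dots\leqslant x_n\}$. For
$z=(z_1,\ldots,z_n)$ we write $z^x=\prod_jz_j^{x_j}$ and define
\begin{eqnarray}
\fl K(z_i,z_j)=\frac{\lambda(z_i-z_j)}{\lambda(z_i-z_j)-(z_i-1)(z_j-1)}\;,
\qquad \mathcal K=\prod_{i<j}K(z_i,z_j)\;, \label{K_def}\\
\fl \Theta=\prod_j(z_j^{-1}-1)\;,\qquad
E=\left\{\begin{array}{ll}
1-\prod_j(1-\mu_1+\mu_1z_j^{-1}) & \text{(parallel)}\\
\mu_1\sum_j(1-z_j^{-1}) & \text{(continuous time).}
\end{array}\right.
\end{eqnarray}
Let $\T$ be the unit circle and $\T_0=\{z\in\T^n:z_1\cdots z_n=1\}$. Integrals
over tori are taken with the normalized uniform measure. We put
\begin{equation} \label{G_def}
G(x)=\int_{\T_0}\mathcal K\,\frac{\Theta}{E}\,z^x\;,\qquad x\in\W\;.
\end{equation}
We will prove the following two statements.

\medskip\noindent
(I) \emph{All stationary moments of order $k<n$ equal $w(x)$. At order $n$,}
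\begin{equation} \label{main}
\fl M(x)=w(x)\left[1+\delta\,w_n\avg{m^n}G(x)\right]\;,\qquad
\frac{1}{\avg{m^n}}=\frac{1}{w_n}-\delta\,w_nG(0)\;.
\end{equation}

\noindent
(II) \emph{Let $\kappa=\mu_1(1-\mu_1)$ for parallel dynamics and $\kappa=\mu_1$
in continuous time. As $R=x_n-x_1\to\infty$, uniformly in $x\in\W$,}
\begin{eqnarray}
G(x)=\kappa^{-1}A_n(x)+O(R^{2-2n})\;, \label{asym}\\
A_n(x)=\frac{2^{n-1}\Gamma(3n/2-1)}{\pi^{n/2}}\int_{-\infty}^\infty\rmd s\,
\frac{\prod_j(x_j-s)}{\left[\sum_j(x_j-s)^2\right]^{3n/2-1}}\;. \label{amp}
\end{eqnarray}
\emph{The function $A_n$ is homogeneous of degree $3-2n$, and
$A_n(0,\ldots,0,1)\neq0$.}
\medskip

The deviation $\delta$ is not assumed to be small. Since all lower moments
factorize, $M(x)-w(x)$ is the connected correlation function whenever the $x_j$
are not all equal.

\subsection{Reduction to a point source} \label{ch_source}

For the beta density with mean $p$ and $a+b=\lambda$, the kernel \bref{kernel}
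is
\begin{equation} \label{Qp}
Q_p(x,x+\sigma)=\prod_s
\frac{(p\lambda)_{J_s}\,(\lambda-p\lambda)_{N_s-J_s}}{(\lambda)_{N_s}}\;.
\end{equation}
This is a polynomial in $p$, with $Q_0=1$. Our reference kernel is
\begin{equation} \label{Q_def}
\fl Q=Q_{\mu_1}\quad\text{(parallel)}\;,\qquad
Q=1+h\mu_1\,\partial_pQ_p|_{p=0}\quad\text{(continuous time)}\;.
\end{equation}
In both cases $Q$ is the matrix $T$ with $\phi$ replaced by $\phi^0$. It is
stochastic for $k\leqslant n$, because the total jump rate for \bref{ref_ct} is
at most $k\mu_1$.

The product $w(x)Q_p(x,y)$ equals $\lambda^{-k}$ times one factor for each group
of walkers that move together or stay together. These groups are the same when
the step is read backwards. With $Q_p^*(x,y)=Q_p(-x,-y)$ this gives
\begin{equation} \label{reverse}
w(x)Q_p(x,y)=w(y)Q_p^*(y,x)\;,\qquad (wf)Q_p=w\,Q_p^*f\;.
\end{equation}
The same holds for $Q$, and in particular $wQ=w$.

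Any two of the walkers move according to the two-walker kernel. For $Q_p$ this
is clear from \bref{kernel}, and it carries over to $Q$ and $Q^*$. The
difference of their positions is an irreducible chain on $\Z$ with the infinite
invariant measure $w$, so it is not positive recurrent. Hence all mutual
distances tend to infinity in probability. As $M$ is bounded, \bref{cluster}
yields
\begin{equation} \label{limit}
MQ^t=w\,Q^{*t}(M/w)\to w\qquad\text{pointwise as }t\to\infty\;.
\end{equation}

A site with $N$ walkers enters $T$ only through $\mu_1,\ldots,\mu_N$. For $k<n$
we therefore have $T=Q$, and \bref{limit} gives $M=w$. For $k=n$ the two kernels
differ only when all walkers start on one site. The coefficient of $r^n$ in
$r^J(1-r)^{n-J}$ is $(-1)^{n-J}$. So for translation invariant $M$,
\begin{equation} \label{source}
MT=MQ+h\delta M(0)S\;,\qquad S(y)=\sum_{s\in\Z}S_0(y-s\one)\;.
\end{equation}
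Here $\one=(1,\ldots,1)$, and $S_0(\sigma)=(-1)^{n-\sum_j\sigma_j}$ on
$\{0,1\}^n$ and zero elsewhere. Iterating \bref{stat} and using \bref{limit}, we
obtain
\begin{equation} \label{duhamel}
M=w+h\delta M(0)\sum_{t\geqslant0}SQ^t\;.
\end{equation}

\subsection{Solution by the Bethe ansatz} \label{ch_bethe}

We first recall why $Q_p^*$ is solvable. This is due to Povolotsky \cite{pov}
and to Barraquand and Corwin \cite{bc}; a short proof is included to fix the
conventions. Let $\tau_i$ lower $x_i$ by one. Call a function $f$ on $\Z^n$
\emph{admissible} if
\begin{equation} \label{bc}
\fl\left[(\lambda+1)\tau_{i+1}-(\lambda-1)\tau_i-1-\tau_i\tau_{i+1}\right]f(x)=0
\qquad\text{whenever }x_i=x_{i+1}\;.
\end{equation}
Let $\tilde f$ be the symmetric function that agrees with $f$ on $\W$. For
admissible $f$,
\begin{equation} \label{free}
Q_p^*\tilde f=\prod_j(1-p+p\tau_j)f\qquad\text{on }\W\;.
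\end{equation}

To see this, take $N$ walkers on one site. If $J$ of them step to the left, we
may take these to be the first $J$, so that the configuration stays in $\W$.
Encode the shifts of these $N$ coordinates by words in the letters $X$ (step)
and $Y$ (stay). With $U=X-Y$, condition \bref{bc} allows us to use
$\lambda[Y,U]=U^2$ inside any word. Hence $[Y,U^j]=jU^{j+1}/\lambda$, and
induction gives
\begin{eqnarray}
O_j\equiv\sum_J{j\choose J}(-1)^{j-J}X^JY^{j-J}=w_jU^j\;,\nonumber\\
(Y+pU)^N=\sum_j{N\choose j}\frac{(p\lambda)_j}{\lambda^j}\,U^jY^{N-j}\;.\nonumber
\end{eqnarray}
In the first line one uses $O_{j+1}=XO_j-O_jY$. For a given fraction $r$ the
step of the $N$ walkers is
\[
\sum_J{N\choose J}r^J(1-r)^{N-J}X^JY^{N-J}=\sum_j{N\choose j}r^jO_jY^{N-j}\;.
\]
The beta average replaces $r^j$ by $(p\lambda)_j/(\lambda)_j$. The result is
$(Y+pU)^N$, which proves \bref{free}.

Next we construct admissible functions by integrals of the type used in
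\cite{bc,tld}. With $u_j=\lambda/(z_j-1)$ we have
\begin{equation} \label{Kv}
K(z_i,z_j)=\frac{v}{1+v}\;,\qquad v=u_i-u_j\;.
\end{equation}
If $|z_i|\geqslant1\geqslant|z_j|$, then $\real v\geqslant0$ and
$|K|\leqslant1$. For a symmetric Laurent polynomial $H$ we may thus define
\begin{equation}
F_H(x)=\int_{\T^n}\mathcal K\,H\,z^x\;.
\end{equation}
The operator in \bref{bc} multiplies $z^x$ by the denominator of
$K(z_i,z_{i+1})$, divided by $z_iz_{i+1}$. For $x_i=x_{i+1}$ the integrand then
becomes antisymmetric in $z_i$ and $z_{i+1}$. So $F_H$ is admissible, and
\bref{reverse} and \bref{free} give
\begin{equation} \label{evol}
(w\tilde F_H)Q_p=w\tilde F_{H\Lambda_p}\;,\qquad
\Lambda_p=\prod_j(1-p+pz_j^{-1})\;.
\end{equation}
By \bref{Q_def} the same relation holds for $Q$, with $\Lambda=1-hE$ in place of
$\Lambda_p$.

We claim that $w\tilde F_1$ is the unit mass at $x=0$. When the other variables
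lie on $\T\setminus\{1\}$, the factor $\mathcal K$ is holomorphic in
$|z_n|\leqslant1$, and also in $|z_1|\geqslant1$ including infinity. So $F_1(x)$
vanishes if $x_n>0$ or $x_1<0$. In $\W$ this leaves only $x=0$. To evaluate
$F_1(0)$, consider for $s\geqslant0$
\[
I_k(s)=\int_{\T^k}\prod_{i<j\leqslant k}K(z_i,z_j)\prod_{i\leqslant k}b_s(z_i)\;,
\qquad b_s(z)=\frac{\lambda}{\lambda+s-s/z}\;.
\]
The $z_k$ integral is the residue at $z_k=s/(\lambda+s)$. Since
$K(z,s/(\lambda+s))\,b_s(z)=b_{s+1}(z)$, we get
$I_k(s)=\lambda(\lambda+s)^{-1}I_{k-1}(s+1)$. Therefore $F_1(0)=I_n(0)=1/w_n$,
as claimed.

It remains to bring the source into this form. Here we use that \bref{bc} does
not contain $p$. For $H=1$, equation \bref{evol} reads
$Q_p(0,\cdot)=w\tilde F_{\Lambda_p}$, an identity between polynomials in $p$. By
\bref{Qp} the coefficient of $p^n$ on the left is $S_0/w_n$. On the right it is
$w\tilde F_\Theta$. Consequently
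\begin{equation} \label{S0}
S_0Q^t=w_n\,w\,\tilde F_{\Theta\Lambda^t}\;.
\end{equation}

Now we sum over translations. The numbers $F_{\Theta\Lambda^t}(x-s\one)$ are the
Fourier coefficients of the integral of $\mathcal K\Theta\Lambda^tz^x$ over
$z_1\cdots z_n=\zeta$, as a function of $\zeta\in\T$. This function is
continuous by bounded convergence. For $x\in\W$ only finitely many coefficients
are nonzero, by \bref{S0}. Evaluation at $\zeta=1$ gives
\begin{equation} \label{Gt}
(SQ^t)(x)=w_nw(x)G_t(x)\;,\qquad
G_t(x)=\int_{\T_0}\mathcal K\,\Theta\,\Lambda^tz^x\;.
\end{equation}
On $\T_0\setminus\{\one\}$ we have $|\Lambda|<1$. Near $\one$, with
$z_j=\rme^{\zeta_j}$ and $\sum_j\zeta_j=0$,
\begin{equation} \label{taylor}
\ln\Lambda=\frac{h\kappa}{2}\sum_j\zeta_j^2+O(|\zeta|^3)\;.
\end{equation}
As $\Theta=O(|\zeta|^n)$, the ratio $|\Theta|/(1-|\Lambda|)$ is bounded on
$\T_0$. So the geometric series may be summed under the integral, and
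$h\sum_tG_t=G$. With \bref{duhamel} this is the first formula in \bref{main}.
The second is its value at $x=0$. This proves (I).

\subsection{Algebraic decay}

In the sum over $t$ the relevant wave numbers are of order $t^{-1/2}$. On a
suitably shifted contour $\mathcal K$ is then close to one, and a Gaussian
integral remains. The estimates are carried out in \ref{app_asym} and give
\bref{asym} and \bref{amp}. The homogeneity of $A_n$ follows by rescaling $s$.

For $x=(0,\ldots,0,1)$ the substitution $s=1/(1-y)$ turns the integral in
\bref{amp} into
\begin{equation}
\int_0^\infty\rmd y\,\frac{y\,[\psi(y)-\psi(-y)]}{(n-1+y^2)^{3n/2-1}}\;,\qquad
\psi(y)=\frac{|y-1|^{3n-4}}{(y-1)^n}\;.
\end{equation}
For $y>0$ we have $|\psi(-y)|>|\psi(y)|$, and $\psi(-y)$ has the sign $(-1)^n$.
The integral is therefore nonzero, with sign $(-1)^{n-1}$. This completes the
proof of (II).

In particular, the long-range correlations are visible on two sites:
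\begin{equation} \label{twosite}
\fl\avg{m_0^{n-1}m_R}-\avg{m^{n-1}}\avg{m}=
\frac{\delta\,w_{n-1}w_n\avg{m^n}A_n(0,\ldots,0,1)}{\kappa\,R^{2n-3}}
\left[1+O(R^{-1})\right]\;.
\end{equation}
So there are only two possibilities. Either the dynamics is parallel with a beta
density, and all masses are independent. Or there is a power law, and $m_0$ and
$m_R$ are dependent for every large $R$.

For the lowest orders \bref{amp} is elementary. With
$\eta_j=x_j-\frac1n\sum_ix_i$ and the Euclidean norm $|\eta|$,
\begin{equation} \label{A34}
A_3=\frac{8}{\sqrt3\,\pi}\,\frac{\eta_1\eta_2\eta_3}{|\eta|^6}\;,\qquad
A_4=\frac{21}{64\pi}\,\frac{80\,\eta_1\eta_2\eta_3\eta_4-|\eta|^4}{|\eta|^9}\;.
\end{equation}
In the q-model $\phi$ is symmetric about $1/2$, so $n$ is even and generically
equal to four. The exponent five and the cubic harmonic in $A_4$ agree with the
simplified model of \cite{svl}. Equations \bref{main} and \bref{asym} give the
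amplitude in the true model.

\subsection{The third moment of the free ARAP}

Our formula also decides whether the single-site law is the gamma law. We need
the standard identity
\begin{equation} \label{symm}
\sum_\pi\prod_{i<j}K(z_{\pi(j)},z_{\pi(i)})^{-1}
=\sum_\pi\prod_{i<j}\left(1+\frac{1}{u_{\pi(j)}-u_{\pi(i)}}\right)=n!\;,
\end{equation}
where $\pi$ runs over permutations. Indeed, multiplying the sum by the
Vandermonde determinant of the $u_j$ gives an antisymmetric polynomial of no
higher degree than that determinant. So the sum is constant, and its value is
read off at infinity. By \bref{symm}, symmetrizing \bref{G_def} at $x=0$ gives
\begin{equation} \label{G0}
G(0)=\int_{\T_0}|\mathcal K|^2\,\real\frac{\Theta}{E}\;.
\end{equation}

Let $n=3$ and write $z_1+z_2+z_3=3-\alpha+\rmi\beta$ with real $\alpha,\beta$.
Then $\Theta=-2\rmi\beta$. Moreover $E=\kappa(\alpha+\rmi\beta)$ in continuous
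time, and $E=\kappa[\alpha+\rmi(1-2\mu_1)\beta]$ for parallel dynamics. Hence
$G(0)<0$ in continuous time, and also for parallel dynamics with $\mu_1<1/2$. In
these cases $\delta<0$ implies $\avg{m^3}>w_3$.

In the partially parallel update of \cite{rm}, the fraction is uniform with
probability $q$ and zero otherwise. Then
\begin{equation}
\fl\mu_1=\frac q2\;,\qquad\delta=-\frac{q(1-q)}{12(5-3q)}\;,\qquad
w_3=\frac32(2-q)(5-3q)\;.
\end{equation}
This $w_3$ is the mean field third moment given in \cite{rm}. The true moment is
strictly larger for every $0<q<1$, so the mean field single-site law is not
exact.

For the free ARAP in continuous time, $\mu_1=\lambda=1/2$, $n=3$,
$\delta=-1/60$ and $w_3=15$. The integral \bref{G0} is evaluated in
\ref{app_int}. With \bref{main}, \bref{twosite} and \bref{A34} we find
\begin{eqnarray}
\avg{m^3}=\frac{264\pi}{19\pi-3\sqrt2\,\ln(\sqrt2+\sqrt3)}\approx15.13\;,
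\label{m3}\\
\avg{m_0^2m_R}-3\sim-\frac{\sqrt3}{\pi}\,\frac{\avg{m^3}}{R^3}\;.
\end{eqnarray}
The gamma law conjectured in \cite{kg} has third moment $15$. The conjecture is
thus false, although the third moments differ by less than one per cent.

\section{Matrix product ansatz} \label{ch_mpa}

In this section we determine which ARAPs are solved by finite matrices. Let
$D(\rmd m)$ be a $d\times d$ matrix of complex measures on $[0,\infty)$. We
assume that they grow at most exponentially, so that
$\rme^{-\theta m}D(\rmd m)$ has finite total variation for some $\theta$. On a
ring the ansatz is the weight
\begin{equation} \label{mpa}
\tr\left[D(\rmd m_1)\cdots D(\rmd m_L)\right]\;.
\end{equation}
We call it a steady state if it is non-negative, invariant under the dynamics,
and not concentrated on the empty configuration. As usual, the same $D$ serves
for all values of the total mass. It may depend on $L$.

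The algebra of \cite{zs2} contains a second matrix $\bar D$ of the same kind. In
integrated form it requires, for all test functions $f$,
\begin{equation} \label{algebra}
\fl\int\phi(\rmd r)\,D(\rmd m)\bar D(\rmd m')\,f\big((1-r)m,\,m'+rm\big)
=\int\bar D(\rmd m)D(\rmd m')\,f(m,m')\;.
\end{equation}
We call a representation \emph{physical} if, for infinitely many $L$, the weight
\begin{equation} \label{defect}
\tr\left[D(\rmd m_1)\cdots D(\rmd m_L)\bar D(\rmd m_{L+1})\right]
\end{equation}
is non-negative and not concentrated on $m_1=0$. Our results are the following.

\medskip\noindent
(III) \emph{Let $\phi$ have finite order $n$, for parallel or continuous time
dynamics. If \bref{mpa} is a steady state, then}
\begin{equation} \label{bound}
d^2\geqslant\frac{L-2n+2}{2^n-2}\;.
\end{equation}

\noindent
(IV) \emph{The algebra \bref{algebra} has a finite-dimensional physical
representation if and only if $\phi$ is a beta density.}
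\medskip

In (IV) we keep the standing assumptions for parallel dynamics. By (III), no
ARAP in continuous time is solved by matrices of fixed size. For the free ARAP
one needs $d^2\geqslant(L-4)/6$.

One half of (IV) is immediate. For $\phi_{a,b}$ take the scalars
$D=m^{a+b-1}\rmd m$ and $\bar D=m^{b-1}\rmd m$. Then \bref{algebra} reduces to
Euler's beta integral. This is the known factorization \cite{zs2,emz}, written
as a solution of the algebra for all $a,b>0$.

For the other statements we show that a matrix product forces a linear
recurrence on the $n$-point function, and that the source in \bref{source} does
not allow one. The argument is algebraic and does not use (II).

\subsection{Recurrence relation for the moments}

The dynamics conserves mass. So we may multiply $D$ and $\bar D$ by
$\rme^{-\theta m}$ with large $\theta$, and assume that all
$D_k=\int m^kD(\rmd m)$ exist. Put $C=D_0$ and $\bar C=\int\bar D(\rmd m)$. For
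$x\in\{1,\ldots,L\}^n$ the moments of \bref{mpa} and \bref{defect} are
\begin{equation} \label{mpa_mom}
M(x)=\tr\left[D_{N_1}\cdots D_{N_L}B\right]\;,
\end{equation}
with $B=1$ and $B=\bar C$ respectively. The choice $f=1$ in \bref{algebra} shows
that $\bar C$ commutes with $C$. So in both cases $M$ depends only on the gaps
$g_i=x_{i+1}-x_i$ of the ordered positions. We regard it as a translation
invariant function on the points of $\Z^n$ with diameter
$|g|=\sum_ig_i\leqslant L-1$. Our assumptions give $M(0)>0$.

This function satisfies the equation $M=MT$ of the infinite line at all points
with $|g|\leqslant L-2$. For \bref{mpa} the reason is that the predecessors of
such a point do not wrap around the ring. For \bref{defect} we apply elementary
moves at the sites $L,L-1,\ldots,1$ in this order. On the sites $2,\ldots,L$
this is the parallel update. By \bref{algebra} it carries $\bar D$ from the last
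position to the first. That leaves the moments on the sites $2,\ldots,L$
unchanged, because $C\bar C=\bar CC$.

By the Cayley--Hamilton theorem, the $d^2+1$ elements $C^l\otimes C^{d^2-l}$,
$0\leqslant l\leqslant d^2$, lie in a space of dimension at most $d^2$. So there
is a nonzero polynomial $\chi(\zeta)=\sum_{l=0}^{d^2}\chi_l\zeta^l$ with
$\sum_l\chi_lC^lYC^{d^2-l}=0$ for every matrix $Y$. As a function of one gap
$g_i\geqslant1$, the moment \bref{mpa_mom} has the form
$\tr[XC^{g_i-1}YC^{L-1-|g|}]$. Therefore
\begin{equation} \label{rec}
\fl\sum_l\chi_l\,M(g_1,\ldots,g_i+l,\ldots,g_{n-1})=0\qquad
\text{if }g_i\geqslant1\text{ and }|g|+d^2\leqslant L-1\;.
\end{equation}

\subsection{Proof of the bound}

Suppose that
\begin{equation} \label{large}
L-1\geqslant(2^n-2)d^2+2(n-1)\;.
\end{equation}
We will deduce $M(0)=0$. This contradiction proves (III) and the remaining half
of (IV).

First we choose a function that is harmonic for $Q$ and is not annihilated by
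the source. Write $z_I=\prod_{j\in I}z_j$, where $I$ always denotes a nonempty
proper subset of $\{1,\ldots,n\}$. There are distinct complex numbers
$z_j\neq1$ with
\begin{equation} \label{z_cond}
z_1\cdots z_n=1\;,\qquad\Lambda(z)=1\;,\qquad
\chi(1/z_I)\neq0\quad\text{for all }I\;.
\end{equation}
To find them, take a real vector $\xi'\perp\one$ with distinct entries and
$\sum_{j\in I}\xi'_j\neq0$ for all $I$. Since $n\geqslant3$, there is a real
vector $\xi''$ of the same length that is orthogonal to $\one$ and $\xi'$. Then
$\xi^0=\xi'+\rmi\xi''$ is a regular zero of $\sum_j\xi_j^2$ on the hyperplane
$\sum_j\xi_j=0$. By \bref{taylor}, the implicit function theorem applies to
$\epsilon^{-2}\ln\Lambda(\rme^{\epsilon\xi})$. It gives
$\xi(\epsilon)\to\xi^0$ in this hyperplane such that
$z=\rme^{\epsilon\xi(\epsilon)}$ satisfies $\Lambda(z)=1$. As $\epsilon\to0$,
each $z_I$ tends to one without being equal to one. So all requirements hold for
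small $\epsilon\neq0$.

The Bethe function
\begin{equation}
f(x)=\sum_\pi\prod_{i<j}K(z_{\pi(j)},z_{\pi(i)})^{-1}\prod_jz_{\pi(j)}^{x_j}
\end{equation}
is admissible, because terms that differ by exchanging $\pi(i)$ and $\pi(i+1)$
cancel in \bref{bc}. By \bref{symm}, $f(0)=n!$. Put $\Psi(x)=\tilde f(-x)$. Then
\bref{free} gives $Q_p\Psi=\Lambda_p(z)\Psi$ for all $p$. Using \bref{z_cond},
and taking the coefficient of $p^n$ at $x=0$, we get
\begin{equation} \label{harm}
Q\Psi=\Psi\;,\qquad\sum_\sigma S_0(\sigma)\Psi(\sigma)=n!\,w_n\Theta(z)\neq0\;.
\end{equation}
The function $\Psi$ depends on the gaps only. As a function of $g_i$ it is a
linear combination of the powers $z_I^{g_i}$ with $|I|=i$.

We would like to sum the equation $M-MQ=h\delta M(0)S$ against $\Psi$. This
needs a cutoff, and the recurrence \bref{rec} provides one without boundary
terms. Define
\begin{equation}
\fl P_i(\zeta)=\prod_{|I|=i}\frac{\chi(\zeta/z_I)}{\chi(1/z_I)}
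=\sum_lP_{i,l}\,\zeta^l\;,\qquad
\omega_i(k)=\sum_{l\geqslant k-1}P_{i,l}\;,\qquad
\Omega(g)=\prod_{i=1}^{n-1}\omega_i(g_i)\;.
\end{equation}
The degree of $P_i$ is at most $d_i={n\choose i}d^2$, and $P_i(1)=1$. Hence
$\omega_i(k)=1$ for $k\leqslant1$, $\omega_i(k)=0$ for $k>d_i+1$, and
\begin{equation} \label{incr}
\omega_i(k)-\omega_i(k+1)=P_{i,k-1}\;.
\end{equation}

Under $Q$ the gaps form a Markov chain with steps $e\in\{-1,0,1\}^{n-1}$. Its
transition probabilities $\hat Q(g,g+e)$ depend on $g$ only through the set of
vanishing gaps. The same is true of the number of labellings
$\nu(g)=n!/\prod_sN_s!$. Consider
\begin{equation} \label{Sigma}
\fl\Sigma=\sum_{g,e}J_e(g)\left[\Omega(g)-\Omega(g+e)\right]\;,\qquad
J_e(g)=\nu(g)M(g)\hat Q(g,g+e)\Psi(g+e)\;.
\end{equation}
Only terms with $g_i\leqslant d_i+2$ for all $i$ contribute. By \bref{large}
they have $|g|\leqslant L-1$, and $|g|\leqslant L-2$ on the support of $\Omega$.

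We evaluate $\Sigma$ in two ways. Since $Q\Psi=\Psi$, it equals
$\sum_g\nu\,(M-MQ)\,\Psi\,\Omega$. On the support of $S$ all gaps are at most
one, so $\Omega=1$ there. Thus \bref{source} and \bref{harm} give
\begin{equation} \label{Sigma1}
\Sigma=h\delta M(0)\,n!\,w_n\Theta(z)\;.
\end{equation}

On the other hand, fix $e$ and all gaps except $g_i\geqslant1$. Then $J_e$ is a
linear combination of the sequences $z_I^{g_i}M(g)$ with $|I|=i$. Let $\zeta$
act as the shift $g_i\to g_i+1$. By \bref{rec} each of these sequences is
annihilated by the factor $\chi(\zeta/z_I)$ of $P_i$. Therefore
\begin{equation} \label{kill}
\sum_lP_{i,l}\,J_e(g)\big|_{g_i=k+l}=0\qquad\text{for }k=1,2\;,
\end{equation}
provided the other gaps satisfy $g_j\leqslant d_j+2$. Now write
$\Omega(g)-\Omega(g+e)$ as a telescopic sum, changing one coordinate at a time.
The $i$th term depends on $g_i$ only through
$\omega_i(g_i)-\omega_i(g_i+e_i)$. By \bref{incr} this is $P_{i,g_i-1}$, zero or
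$-P_{i,g_i-2}$. So the sum over $g_i$ vanishes by \bref{kill}, and $\Sigma=0$.
Comparison with \bref{Sigma1} gives $M(0)=0$, which completes the proof.

\subsection{Infinite-dimensional representations}

The power law also restricts representations by operators. Suppose that the
steady state on $\Z$ is a matrix product with boundary vectors, so that
\begin{equation}
\avg{m_0^{n-1}m_R}=\langle W|D_{n-1}C^{R-1}D_1|V\rangle
\end{equation}
with bounded operators on a Banach space. Then the essential spectral radius of
$C$ is at least one. In particular, $C$ is not compact.

Otherwise the generating function of the covariances \bref{twosite} would be
meromorphic in a disc of radius larger than one. The covariances are absolutely
summable, so it would have no pole in the closed unit disc. They would then
decay exponentially, contrary to \bref{twosite}. This excludes, for instance,
transfer operators with a square integrable kernel.

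\section{Summary and Outlook}

We have shown that the $n$-point function of an ARAP of order $n$ solves an
integrable problem with a single point source. This gave the exact formula
\bref{main}, the decay exponent $2n-3$ with its amplitude, and the third moment
\bref{m3} of the free ARAP in continuous time. The same source obstructs the
MPA. The beta densities were known to be the only non-degenerate fraction laws
with a product measure. They are also the only ones without algebraic
correlations, and the only ones solved by matrices of bounded dimension.

Our calculation does not give the full steady state. For more than $n$ walkers
the kernels $T$ and $Q$ differ on an infinite set of relative positions, and
\bref{duhamel} is replaced by an infinite linear system. We also do not know
whether the order $\sqrt L$ in \bref{bound} is attained; higher moments may
force larger matrices. Finally, representations with a non-compact transfer
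operator remain possible, and \bref{main} is an exact test for any candidate.

\appendix

\section{The steady state on the infinite line} \label{app_state}

We use the random walk representation and the martingale method of \cite{ff};
see also \cite{brs}. From section \ref{ch_source} only the properties of the
kernels are needed.

Let $\Pi_t(y,x)$ be the fraction of the mass at site $y$ and time $-t$ that is
found at $x$ at time zero. For given $x$, almost surely only finitely many $y$
contribute. The average of $\prod_j\Pi_t(y_j,x_j)$ is $T^t(y,x)$. In continuous
time $T^t$ has to be replaced by $\rme^{t\mathcal L}$. This is a Poisson average
of powers of $T$, so the bounds and limits below carry over.

The mass $Z_t(x)=\sum_y\Pi_t(y,x)$ is a non-negative martingale in $t$ with mean
one. Let $m^*_x$ be its limit. Splitting the evolution at a fixed time shows
that the law of $m^*$ is stationary. It is ergodic, being a translation
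covariant function of the independent histories of the sites.

To bound the $n$th moment, identify points of $\Z^n$ that differ by a
translation, and let $o$ be the class of $0$. The chains $T$ and $Q$ then differ
only in the step out of $o$. Let $\alpha_s$ and $\beta_s$ be their probabilities
of not returning to $o$ within $s$ steps. Since $\phi$ charges $(0,1)$, there is
$0<c\leqslant1$ with $T(o,y)\geqslant c\,Q(o,y)$ for all $y\neq o$. Thus
$\alpha_s\geqslant c\beta_s$. Decomposing at the last visit to $o$ gives
\begin{equation} \label{last}
\sum_{s=0}^t\alpha_sT^{t-s}(o,o)=1=\sum_{s=0}^t\beta_sQ^{t-s}(o,o)\;.
\end{equation}
Start with the measure $w$, and let $f_s$ be the weight that first reaches $o$
at time $s$. It is the same for both chains. From $wQ^t=w$ we get
$\sum_sf_sQ^{t-s}(o,o)=w_n$ for all $t$. This triangular system and \bref{last}
imply $f_s=w_n\beta_s$. Since $w\geqslant1$,
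\begin{equation}
\avg{Z_t(0)^n}\leqslant(wT^t)(o)=w_n\sum_{s=0}^t\beta_sT^{t-s}(o,o)
\leqslant\frac{w_n}{c}\;.
\end{equation}
So the martingale converges in $L^n$, and $m^*$ has mean one and a finite $n$th
moment. Moreover, $m^*_x$ is the $L^n$ limit of its conditional expectations
given the histories within distance $\ell$ of $x$. These are independent at
distances above $2\ell$, which proves \bref{cluster}.

For uniqueness, let $\eta$ be any translation invariant ergodic initial state of
finite density $\rho$. We show that
\begin{equation} \label{forget}
\sum_y(\eta_y-\rho)\Pi_t(y,0)\to0\qquad\text{in }L^1\;.
\end{equation}
Then the process converges in law to $\rho m^*$. The map
$\eta\mapsto\sum_y\eta_y\Pi_t(y,0)$ is an $L^1$ contraction on translation
invariant sequences, so we may assume that $\eta$ is bounded. Its covariance is
$\int\rme^{\rmi\theta y}\varrho(\rmd\theta)$, and $\varrho$ has no atom at zero
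by ergodicity.

Let $X_t$ be the difference of two walkers that start together and move with
$Q^*$. We know that $\mathrm{Prob}(X_t=0)\to0$. By \bref{reverse}, the second
moment of the sum in \bref{forget} is therefore
$w_2\int\avg{\rme^{\rmi\theta X_t}}\varrho(\rmd\theta)+o(1)$. Away from zero,
$X_t$ makes each of the steps $\pm1$ with probability $h\kappa<1/2$. Hence
\[
\avg{\rme^{\rmi\theta X_{t+1}}}
=\left[1-2h\kappa(1-\cos\theta)\right]\avg{\rme^{\rmi\theta X_t}}+o(1)\;.
\]
For $0<|\theta|\leqslant\pi$ the bracket has modulus less than one, so
$\avg{\rme^{\rmi\theta X_t}}\to0$. Bounded convergence gives \bref{forget}.

\section{Derivation of relation \bref{asym}} \label{app_asym}

The factor $\mathcal K$ is discontinuous at $z=\one$, so we first move the
contour in \bref{Gt}. Put $z_j=\rme^{\zeta_j}$ with
\begin{equation} \label{shift}
\zeta_j=-\epsilon\left(j-\frac{n+1}{2}\right)+\rmi k_j\;,\qquad\sum_jk_j=0\;,
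\end{equation}
where $k_1,\ldots,k_{n-1}\in[-\pi,\pi]$. For $x\in\W$,
\begin{equation} \label{zx}
|z^x|=\exp\Big[-\frac\epsilon2\sum_{i<j}(x_j-x_i)\Big]
\leqslant\rme^{-\epsilon R}\;.
\end{equation}
All constants below are independent of $x$ and $t$.

We claim that there is $\epsilon_0>0$ such that each $K(z_i,z_j)$, $i<j$, is
bounded on these contours, uniformly for $0<\epsilon\leqslant\epsilon_0$.
Otherwise \bref{Kv} gives a sequence with $\epsilon\to0$ and $v\to-1$, along
which $z_i$ and $z_j$ converge to points of $\T$. If neither limit is one, $v$
has an imaginary limit. If exactly one of them is, $v$ diverges. So both limits
are one. With the principal logarithms $\zeta_i,\zeta_j$, the condition
$v\to-1$ then gives $\zeta_j/\zeta_i\to1$ and
\[
\lambda(\zeta_i-\zeta_j)=\zeta_i^2\,[1+o(1)]\;.
\]
The left side has real part at least $\lambda\epsilon$. Hence
$\epsilon=O(|\zeta_i|^2)$ and $\real\zeta_i=o(|\zeta_i|)$. But then the right
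side has negative real part. This contradiction proves the claim.

By Cauchy's theorem the integral over the shifted contour does not depend on
$\epsilon\in(0,\epsilon_0]$. By bounded convergence it equals $G_t(x)$.
Furthermore $K-1=K\,(z_i-1)(z_j-1)/[\lambda(z_i-z_j)]$, and $|z_i-z_j|$ is at
least a constant times $\epsilon$. Hence
\begin{equation} \label{K1}
\mathcal K=1+O(|\zeta|^2/\epsilon)\;.
\end{equation}
After decreasing $\epsilon_0$ we also have
$|\Lambda|\leqslant\exp(c'\epsilon^2-c|k|^2)$ with $c,c'>0$. Near $k=0$ this
follows from \bref{taylor}, and elsewhere from continuity.

For $t\geqslant1$ choose $\epsilon=\epsilon_0/\sqrt t$, and put
$\xi=\sqrt t\,\zeta$ and $q=\sqrt t\,k$. The real part of $\xi$ is now fixed.
From \bref{taylor}, \bref{K1} and the bound on $|\Lambda|$ we obtain, on the
whole contour and with a possibly smaller $c$,
\[
\fl t^{n/2}\,\mathcal K\,\Theta\,\Lambda^t=\prod_j(-\xi_j)\,
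\rme^{h\kappa\sum_j\xi_j^2/2}+O\left(t^{-1/2}\rme^{-c|q|^2}\right)\;.
\]
The measure contributes a factor $t^{-(n-1)/2}$. Extending the integral of the
leading term to all real $q$ causes an error of no larger order. That term is
entire, so its contour can be moved back. With \bref{zx} we arrive at
\begin{equation} \label{local}
G_t(x)=\gamma_{h\kappa t}(x)+O\left(t^{-n}\rme^{-\epsilon_0R/\sqrt t}\right)\;,
\end{equation}
where
\begin{eqnarray}
\gamma_\tau(x)&=&\int\frac{\rmd^{n-1}k}{(2\pi)^{n-1}}
\prod_{j=1}^n(-\rmi k_j)\,\rme^{\rmi k_jx_j-\tau k_j^2/2}\nonumber\\
&=&\int_{-\infty}^\infty\rmd s\prod_{j=1}^n\frac{x_j-s}{\tau}\,
\frac{\rme^{-(x_j-s)^2/2\tau}}{\sqrt{2\pi\tau}}\;. \label{gauss}
\end{eqnarray}

The errors in \bref{local} sum to $O(R^{2-2n})$, and $G_0(x)=0$ for
$R\geqslant2$. The shift \bref{shift} with $\epsilon=\tau^{-1/2}$ shows that
$\partial_\tau\gamma_\tau=O(\tau^{-n-1/2}\rme^{-R/\sqrt\tau})$. So replacing the
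sum over $t$ by an integral costs $O(R^{1-2n})$, and
\[
G(x)=h\sum_{t\geqslant0}G_t(x)
=\frac1\kappa\int_0^\infty\rmd\tau\,\gamma_\tau(x)+O(R^{2-2n})\;.
\]
Integrating the second line of \bref{gauss} over $\tau$ first gives \bref{amp}.

\section{Evaluation of $G(0)$ for the free ARAP} \label{app_int}

We take $n=3$ and $\lambda=\mu_1=1/2$ in continuous time. Substitute
$z_j=(y_j+\rmi)/(y_j-\rmi)$ in \bref{G0}, and let $e_1,e_2,e_3$ be the
elementary symmetric polynomials of the real variables $y_j$. Since
$\prod_j(y_j+\rmi)=e_3-e_1+\rmi(e_2-1)$, the torus $\T_0$ becomes the surface
$e_2=1$. Its measure is $\pi^{-2}|e_3-e_1|^{-1}\rmd^3y$ times the Dirac function
of $e_2-1$. With $s=e_1$,
\[
\real\frac\Theta E=-\frac{4}{1+s^2}\;,\qquad
|\mathcal K|^2=\prod_{i<j}\frac{(y_i-y_j)^2}{(y_i-y_j)^2+16}\;.
\]

Up to permutations and the reflection $y\to-y$, the surface is parametrized by
\[
y_j=\frac s3+\frac23\sqrt{s^2-3}\,\cos\frac{\theta+2\pi j}{3}\;,\qquad
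s>\sqrt3\;,\quad0<\theta<\pi\;.
\]
Put $\alpha=s(s^2+9)$, $\beta=(s^2-3)^{3/2}$ and $\gamma=6\sqrt3\,(s^2+13)$.
Then $e_1-e_3=\frac{2}{27}(\alpha-\beta\cos\theta)$ and
$\prod_{i<j}(y_i-y_j)^2=\frac{4}{27}\beta^2\sin^2\theta$. The last expression is
also the squared Jacobian of $y\mapsto(e_1,e_2,e_3)$. Including the twelve
symmetric copies, we get
\[
\fl G(0)=-\frac{72\sqrt3}{\pi^2}\int_{\sqrt3}^\infty\frac{\rmd s}{1+s^2}
\int_0^\pi\frac{\rmd\theta}{\alpha-\beta\cos\theta}\,
\frac{\beta^2\sin^2\theta}{\gamma^2+\beta^2\sin^2\theta}\;.
\]
After averaging over $\theta\to\pi-\theta$ and taking partial fractions in
$\sin^2\theta$, the inner integral is
\[
\frac{\pi}{\gamma^2+\beta^2-\alpha^2}
\left(\frac{\alpha\gamma}{\sqrt{\gamma^2+\beta^2}}
-\sqrt{\alpha^2-\beta^2}\right)\;.
\]
Here $\alpha^2-\beta^2=27(s^2+1)^2$, $\gamma^2+\beta^2=(s^2+9)(s^2+45)^2$ and
$\gamma^2+\beta^2-\alpha^2=81(s^2+9)(s^2+25)$. We substitute $v^2=s^2+9$ in the
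first term and obtain $G(0)=-\frac8\pi(I_1-I_2)$ with
\begin{eqnarray}
\fl I_1=\int_{2\sqrt3}^\infty
\frac{2(v^2+4)\,\rmd v}{(v^2+36)(v^2+16)(v^2-8)}
=-\frac{2\pi}{495}+\frac{1}{80}\arctan\frac{2}{\sqrt3}
+\frac{\ln(\sqrt2+\sqrt3)}{88\sqrt2}\;,\nonumber\\
\fl I_2=\int_{\sqrt3}^\infty\frac{\rmd s}{(s^2+9)(s^2+25)}
=\frac{\pi}{144}-\frac{1}{80}\arctan\frac{5}{\sqrt3}\;.\nonumber
\end{eqnarray}
The two arctangents add up to $2\pi/3$, so that
\begin{equation}
G(0)=\frac{7}{330}-\frac{\ln(\sqrt2+\sqrt3)}{11\sqrt2\,\pi}\;.
\end{equation}
Finally, \bref{main} reads $1/\avg{m^3}=1/15+G(0)/4$, which is \bref{m3}.

\Bibliography{99}

\bibitem{dehp}
Derrida B, Evans M R, Hakim V and Pasquier V 1993 {\it J.~Phys.~A} {\bf 26} 1493

\bibitem{blythe}
Blythe R A and Evans M R 2007 {\it J.~Phys.~A} {\bf 40} R333

\bibitem{kg}
Krug J and Garc\'{\i}a J 2000 {\it J.~Stat.~Phys.} {\bf 99} 31

\bibitem{rm}
Rajesh R and Majumdar S N 2000 {\it J.~Stat.~Phys.} {\bf 99} 943

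\bibitem{ff}
Ferrari P A and Fontes L R G 1998 {\it Electron.~J.~Probab.} {\bf 3} paper 6

\bibitem{copper}
Coppersmith S N, Liu C-H, Majumdar S, Narayan O and Witten T A 1996
{\it Phys.~Rev.~E} {\bf 53} 4673

\bibitem{svl}
Snoeijer J H and van Leeuwen J M J 2002 {\it Phys.~Rev.~E} {\bf 65} 051306

\bibitem{zs1}
Zielen F and Schadschneider A 2002 {\it J.~Stat.~Phys.} {\bf 106} 173

\bibitem{zs2}
Zielen F and Schadschneider A 2002 Matrix product approach for the asymmetric
random average process, arXiv:cond-mat/0211472

\bibitem{emz}
Evans M R, Majumdar S N and Zia R K P 2004 {\it J.~Phys.~A} {\bf 37} L275

\bibitem{glms}
Garrido P L, Lebowitz J L, Maes C and Spohn H 1990 {\it Phys.~Rev.~A} {\bf 42} 1954

\bibitem{dcn}
De Luca F, Cates M E and Nardini C 2026 Generic nonlocal statistics of the
stationary measure in conserved active systems, arXiv:2606.14483

\bibitem{pov}
Povolotsky A M 2013 {\it J.~Phys.~A} {\bf 46} 465205

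\bibitem{bc}
Barraquand G and Corwin I 2017 {\it Probab.~Theory Relat.~Fields} {\bf 167} 1057

\bibitem{tld}
Thiery T and Le Doussal P 2017 {\it J.~Phys.~A} {\bf 50} 045001

\bibitem{brs}
Bal\'azs M, Rassoul-Agha F and Sepp\"al\"ainen T 2006
{\it Commun.~Math.~Phys.} {\bf 266} 499

\endbib
\end{document}
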